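\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{\it Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{{\rm div\,}}

\begin{document}

\title[Fractional Kolmogorov operator with critical drift]{Fractional Kolmogorov operator with critical drift of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp two-sided heat kernel bounds for the fractional Laplacian of any order $0<\alpha<2$, in any dimension, perturbed by the drift $\kappa|x|^{-\alpha}x$ with any real $\kappa$. They come from a factorization of the heat kernel that requires neither symmetry nor smallness of the drift.
\end{abstract}

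\maketitle

\section{Introduction}

The fractional Kolmogorov operator
$$
\Lambda=(-\Delta)^{\frac{\alpha}{2}}-b\cdot\nabla,\qquad 0<\alpha<2,\quad b:\R^d\to\R^d,
$$
describes an isotropic $\alpha$-stable motion transported by the field $b$. Its heat kernel is well understood when the drift is of lower order with respect to scaling. If $\alpha>1$ and $b$ is in the Kato class, then $e^{-t\Lambda}(x,y)$ is comparable, locally in time, to the stable kernel \cite{BJ}. If $\alpha\leq 1$ and $b$ is H\"older continuous of order greater than $1-\alpha$, the same is true once one of the variables is moved along the flow of $b$ \cite{MZ}. The Hardy-type drift
\begin{equation}
\label{hardy}
b(x)=\kappa|x|^{-\alpha}x
\end{equation}
is invariant under the scaling of the equation and belongs to neither class.

Kinzebulatov and Sem\"enov \cite{KS} proved that for this drift, when $d\geq 3$, $1<\alpha<2$ and $\kappa>0$,
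\begin{equation}
\label{old}
e^{-t\Lambda}(x,y)\approx e^{-t(-\Delta)^{\frac{\alpha}{2}}}(x,y)\,\big(1\wedge t^{-\frac1\alpha}|y|\big)^\beta
\end{equation}
with an explicit $\beta\in]0,\alpha[$. (The sign $\approx$ says that the ratio of the two sides lies between positive constants.) The same bounds, with $\alpha-d<\beta<0$, were obtained by Kinzebulatov, Sem\"enov and Szczypkowski \cite{KSS} for attracting drifts, $\kappa<0$, below a critical strength. For $\alpha\leq1$, $d\geq3$, $\kappa>0$, Kinzebulatov, Madou and Sem\"enov \cite{KMS} proved the upper bound $Ct^{-d/\alpha}(1\wedge t^{-1/\alpha}|y|)^\beta$ for drifts equal to \eqref{hardy} near the origin, and left the two-sided bounds open. They also noticed that the equation for $\beta$ is solvable for every $\kappa<0$, and suggested constructing a semigroup for all such $\kappa$. For general drifts with critical singularities the existing constructions assume that the singular part is small, see \cite{KY} and the references there.

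In this paper we treat the whole range of parameters. For all $d\geq1$, $0<\alpha<2$ and $\kappa\in\R$, the regularizations of \eqref{hardy} produce one and the same Feller semigroup (Theorem \ref{thm_constr}), and its kernel satisfies (Theorem \ref{thm_hardy})
\begin{equation}
\label{ulb}
\tag{$ULB$}
e^{-t\Lambda}(x,y)\approx e^{-t(-\Delta)^{\frac{\alpha}{2}}}\big(x,\gamma_t(y)\big)\,\big(1\wedge t^{-\frac1\alpha}|y|\big)^\beta,\qquad t>0.
\end{equation}
Here $\beta\in]-d,\alpha[$ is explicit, and
$$
\gamma_t(y)=y\quad\text{if }\alpha\geq1,\qquad \gamma_t(y)=\big(|y|^\alpha-\alpha\kappa t\big)_+^{\frac1\alpha}\frac{y}{|y|}\quad\text{if }\alpha<1.
$$

The special form of the drift is needed only to compute $\beta$. For $\alpha>1$ we construct the semigroup, and prove two-sided bounds with a radial weight, for \textit{every measurable} $b$ such that $|b(x)|\leq K|x|^{1-\alpha}$, however large $K$ is (Theorems \ref{thm_constr} and \ref{thm_gen}). For $\alpha\leq1$ the same holds if $b$ also satisfies, away from the origin, a scale-invariant H\"older condition of some order greater than $1-\alpha$. This order is optimal. If $b$ is homogeneous, radial or not, then the weight is a power of $|y|$.

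All the bounds rest on the factorization
\begin{equation}
\label{F}
\tag{$F$}
e^{-t\Lambda}(x,y)\approx e^{-t(-\Delta)^{\frac{\alpha}{2}}}\big(x,\gamma_t(y)\big)\,\psi_t(y),\qquad \psi_t(y):=\int_{\R^d}e^{-t\Lambda}(z,y)dz,
\end{equation}
where, for a general drift and $\alpha<1$, $\gamma_t$ is the backward flow of $b$. We prove it as an a priori estimate (Theorem \ref{thm_F}). It holds for all $b\in C^{0,1-\alpha}$ if $\alpha<1$, for all bounded $b$ if $\alpha=1$, and for all $b$ with finitely many Hardy-type poles if $\alpha>1$. The papers \cite{KS,KSS,KMS} start from an explicit weight and use Nash's method. We use the maximum principle and determine the weight afterwards. We keep their idea of reading the weight off the equation $\Lambda^*|x|^\beta=0$.

The estimate \eqref{F} is a non-local counterpart of Escauriaza's bounds for second order equations in non-divergence form \cite{E}, where the weight is also a solution of the adjoint equation. The gain produced by the jumps at a point of extremum was exploited by C\'ordoba--C\'ordoba \cite{CC}, Constantin--Vicol \cite{CV} and, for critical drifts, Silvestre \cite{S}. A consequence of \eqref{F} is a Harnack inequality without time lag; for such inequalities see \cite{LW}. Our uniqueness theorem is in the spirit of the theorem of Cerutti, Escauriaza and Fabes \cite{CEF} on diffusions with isolated discontinuities, and its proof uses a Dynkin formula argument familiar from the boundary Harnack principle \cite{BKK}.

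\tableofcontents

\section{Factorization in a priori setting}

Throughout, $d\geq1$ and $0<\alpha<2$. We write $\langle f\rangle:=\int_{\R^d}fdx$, and denote by $C_\infty$ the continuous functions vanishing at infinity. Put $A:=(-\Delta)^{\frac\alpha2}$, so that
$$
-Af(x)=\frac12\int_{\R^d}\big(f(x+h)+f(x-h)-2f(x)\big)\nu(h)dh,\qquad \nu(h)=c_{d,\alpha}|h|^{-d-\alpha}.
$$
It is classical that
$$
e^{-tA}(x,y)\approx\rho_t(x-y),\qquad \rho_t(x):=t\big(t^{\frac1\alpha}+|x|\big)^{-d-\alpha}.
$$
Fix radial functions $\chi\in C_c^\infty(B(0,2))$ and $\omega\in C_c^\infty(B(0,1))$ with $0\leq\chi\leq1$, $\chi=1$ on $B(0,1)$, $\omega\geq0$, $\langle\omega\rangle=1$. Set $\chi_r:=\chi(\cdot/r)$ and $\omega_\varepsilon:=\varepsilon^{-d}\omega(\cdot/\varepsilon)$.

We call $b$ \textit{regular} if it is smooth and its derivatives of every order $\geq1$ are bounded. In this case the equation $X_t=x+\int_0^tb(X_s)ds+Z_t$, with $Z$ the stable process, is a random ODE for $X-Z$. It defines diffeomorphisms $x\mapsto X_t(x)$, and $e^{-t\Lambda}f(x):=\E f(X_t(x))$. If $f\in C_c^\infty$, then $u(t)=e^{-t\Lambda}f$ is a classical solution of $(\partial_t+\Lambda)u=0$. Uniformly on bounded time intervals, it has bounded spatial derivatives and vanishes at infinity. A change of variables gives
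$$
\langle e^{-t\Lambda}f\rangle=\langle\psi_tf\rangle,\qquad \psi_t(y):=\E\det\nabla X_t^{-1}(y).
$$
The function $\psi_t(y)$ is continuous in $(t,y)$, and $|\log\psi_t|\leq t\|\dv b\|_\infty$ by Liouville's formula.

Assume that, for some $K$ and some points $z_1,\dots,z_N$,
\begin{equation}
\label{C}
\tag{$C$}
\begin{array}{ll}
|b(x)-b(x')|\leq K|x-x'|^{1-\alpha}&\text{ if }\alpha<1,\\[1mm]
|b(x)|\leq K\max_{i}|x-z_i|^{1-\alpha}&\text{ if }\alpha\geq1.
\end{array}
\end{equation}
For $\alpha\geq1$ put $\gamma_t(y):=y$. For $\alpha<1$ let $\gamma_t(y)$ solve $\dot\gamma=-b(\gamma)$, $\gamma_0=y$. For any two solutions we have $\big|\frac{d}{dt}|\gamma-\gamma'|\big|\leq K|\gamma-\gamma'|^{1-\alpha}$, whence
\begin{equation}
\label{flow}
\big||\gamma_t(y)-\gamma_t(y')|^\alpha-|y-y'|^\alpha\big|\leq\alpha Kt.
\end{equation}
This does not use the regularity of $b$. In particular, if the ODE has several solutions, the choice among them changes $\rho_t(x-\gamma_t(y))$ only by a bounded factor.

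\begin{theorem}
\label{thm_F}
Let $b$ be regular and satisfy \eqref{C}. Then $e^{-t\Lambda}$ is an integral operator, and for all $t>0$, $x\in\R^d$ and a.e.\,$y$
$$
e^{-t\Lambda}(x,y)\approx\rho_t\big(x-\gamma_t(y)\big)\psi_t(y).
$$
Moreover, $\psi_t(y)\approx t^{-1}\int_0^t\psi_s(y)ds$ for all $t>0$, $y\in\R^d$. The constants depend only on $d$, $\alpha$, $K$, $N$.
\end{theorem}

In the rest of this section all constants depend only on $d,\alpha,K,N$. Fix $y$ and write $\gamma_t=\gamma_t(y)$, $\mathcal D:=\partial_t-b\cdot\nabla$.

\begin{lemma}
\label{lem_bar}
Let $\tau>0$, and let $a(t)=t+\tau$ or $a(t)\equiv\tau$. There is a function $R(t,x)\approx a(t)^{\frac1\alpha}+|x-\gamma_t|$, of class $C^1$ in $t$ and $C^2$ in $x$, such that $\Phi:=R^{-d-\alpha}$ satisfies
\begin{gather}
|\mathcal D\Phi|\leq CR^{-\alpha}\Phi,\label{bar1}\\
\int_{|h|<\delta_0R}\big|\Phi(t,x+h)+\Phi(t,x-h)-2\Phi(t,x)\big|\nu(h)dh\leq CR^{-\alpha}\Phi,\label{bar2}
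\end{gather}
where $R=R(t,x)$, $\Phi=\Phi(t,x)$ and $\delta_0>0$ is a constant.
\end{lemma}

\begin{proof}
Put $r:=|x-\gamma_t|$. We first find a function $D$ with
\begin{equation}
\label{D}
D\approx r^2,\qquad|\nabla D|\leq2r,\qquad|\nabla^2D|\leq C,\qquad|\mathcal DD|\leq2Kr^{2-\alpha}.
\end{equation}
If $\alpha<1$, we take $D=r^2$; then $\mathcal DD=2(x-\gamma_t)\cdot(b(\gamma_t)-b(x))$.

If $\alpha\geq1$, we flatten $r^2$ at the poles. Put $r_i:=|z_i-y|$ and
$$
D:=\phi(r)^2,\qquad\phi(r):=\int_0^r\prod_{i=1}^N\frac{(s-r_i)^2}{s^2+r_i^2}\,ds.
$$
Then $0\leq\phi'\leq1$ and $|\phi''(s)|\leq C/s$. Each factor is bounded below by $cN^{-2}$ on the set of $s\in[\frac r2,r]$ such that $|s-r_i|\geq\frac{r}{8N}$ for all $i$. This set has measure at least $\frac r4$, so $\phi(r)\approx r$. Finally, $\phi'(r)\leq|r-r_i|/r\leq|x-z_i|/r$, so that for every $i$
$$
|\nabla D|\leq2\big(r\wedge|x-z_i|\big)\leq2r^{2-\alpha}|x-z_i|^{\alpha-1}.
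$$
This proves \eqref{D}.

Set $R:=(a^{\frac2\alpha}+D)^{\frac12}$. Since $|\partial_ta^{\frac2\alpha}|\leq\frac2\alpha R^{2-\alpha}$, we have $|\mathcal DR^2|\leq CR^{2-\alpha}$, which is \eqref{bar1}. Also $|\nabla R|\leq C$ and $|\nabla^2R|\leq C/R$. Hence $|\nabla^2\Phi(t,x+h)|\leq CR^{-2}\Phi$ for $|h|\leq\delta_0R$ if $\delta_0$ is small, and \eqref{bar2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_F}]
For $\varepsilon>0$ put
$$
u(t):=e^{-t\Lambda}\omega_\varepsilon(\cdot-y),\qquad m(t):=\langle u(t)\rangle,\qquad I(t):=\int_0^tm(s)ds.
$$

\textit{\textbf{Step 1:} For all $t>0$, $x\in\R^d$,}
\begin{equation}
\label{up}
u(t,x)\leq C\big(I(t)+\varepsilon^\alpha\big)\big(t^{\frac1\alpha}+|x-\gamma_t|\big)^{-d-\alpha}.
\end{equation}

Take $\Phi$ from Lemma \ref{lem_bar} with $a(t)=t+\varepsilon^\alpha$. Then $u(0)\leq C_0\varepsilon^\alpha\Phi(0,\cdot)$. Put $M(t):=C_0\varepsilon^\alpha+C_1I(t)$, with $C_1$ to be chosen. It suffices to show that for every $\eta>0$
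$$
w:=M\Phi+\eta(1+t)-u>0.
$$
This is true at $t=0$ and, locally uniformly in $t$, for large $|x|$. If it fails, there are a first time $t>0$ and a point $x$ such that $w(t,x)=0$, $w(t,\cdot)\geq0$. At this point $\mathcal Dw\leq0$. Since $\mathcal Du=-Au$, \eqref{bar1} gives
\begin{equation}
\label{up1}
-Au\geq C_1m\Phi-CMR^{-\alpha}\Phi+\eta.
\end{equation}
On the other hand, split the integral defining $-Au$ at $|h|=\delta R$, where $\delta\leq\delta_0$. For $|h|<\delta R$ we use \eqref{bar2} and the fact that the second differences of $u$ at $x$ do not exceed those of $M\Phi$. For $|h|\geq\delta R$ we use $\nu(h)\leq c_{d,\alpha}\delta^{-d-\alpha}\Phi$, $u\geq0$ and $u(t,x)\geq M\Phi$. The result is
\begin{equation}
\label{up2}
-Au\leq CMR^{-\alpha}\Phi+c_{d,\alpha}\delta^{-d-\alpha}m\Phi-c\,\delta^{-\alpha}MR^{-\alpha}\Phi.
\end{equation}
Fix $\delta$ so small that $c\delta^{-\alpha}\geq2C$, and take $C_1:=c_{d,\alpha}\delta^{-d-\alpha}$. Then \eqref{up1} and \eqref{up2} contradict each other.

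\medskip

\textit{\textbf{Step 2:} For all $T>0$, $x\in\R^d$,}
\begin{equation}
\label{low}
u(T,x)\geq c\big(I(T)-\varepsilon^\alpha\big)\big(T^{\frac1\alpha}+|x-\gamma_T|\big)^{-d-\alpha}.
\end{equation}

Put $B_t:=B(\gamma_t,\lambda T^{\frac1\alpha})$ and $m_0(t):=\langle\mathbf 1_{B_t}u(t)\rangle$. By \eqref{up}, for $t\leq T$,
$$
m(t)-m_0(t)\leq C\lambda^{-\alpha}T^{-1}\big(I(T)+\varepsilon^\alpha\big).
$$
We fix a constant $\lambda$ so large that
\begin{equation}
\label{mass}
\int_0^Tm_0(t)dt\geq\frac12\big(I(T)-\varepsilon^\alpha\big).
\end{equation}
Now take $\Phi$ from Lemma \ref{lem_bar} with $a\equiv T$. Then $\langle\Phi(t,\cdot)\rangle\leq CT^{-1}$, and $\nu(z-x)\geq c_1\Phi(t,x)$ for all $z\in B_t$, $x\in\R^d$. By \eqref{bar1}, \eqref{bar2} and $\Phi>0$,
$$
-A\Phi-\mathcal D\Phi\geq-CR^{-\alpha}\Phi\geq-CT^{-1}\Phi.
$$
Let $L\geq0$ solve $L'=c_1m_0-C_2T^{-1}L$, $L(0)=0$. We claim that, if the constant $C_2$ is large enough, then $w:=u+\eta(1+t)-L\Phi>0$ on $[0,T]\times\R^d$ for every $\eta>0$. Otherwise, at a first zero $(t,x)$ of $w$ we have $\mathcal Dw\leq0$ and
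$$
-Aw=\int w(t,z)\nu(z-x)dz\geq c_1\Phi\,\langle\mathbf 1_{B_t}w(t)\rangle\geq c_1\Phi\,\big(m_0-CT^{-1}L\big).
$$
Therefore
$$
0\geq\mathcal Dw=-Aw+L(-A\Phi-\mathcal D\Phi)-L'\Phi+\eta\geq\big(c_1m_0-C_2T^{-1}L-L'\big)\Phi+\eta=\eta,
$$
a contradiction. Thus $u\geq L\Phi$. Since $L(T)\geq c_1e^{-C_2}\int_0^Tm_0$, \eqref{low} follows from \eqref{mass}.

\medskip

\textit{\textbf{Step 3:} Passage to the limit $\varepsilon\downarrow0$.} Put $\bar\psi_t:=t^{-1}\int_0^t\psi_sds$, so that $I(t)=t(\omega_\varepsilon*\bar\psi_t)(y)$. Multiply \eqref{up} and \eqref{low} by $f(y)$, where $0\leq f\in C_c$, integrate in $y$, and let $\varepsilon\downarrow0$. We obtain
$$
e^{-t\Lambda}f(x)\approx\int\rho_t\big(x-\gamma_t(y)\big)\bar\psi_t(y)f(y)dy.
$$
Integration in $x$ gives $\langle\psi_tf\rangle\approx\langle\bar\psi_tf\rangle$. By continuity $\psi_t\approx\bar\psi_t$ everywhere, and both assertions follow.
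\end{proof}

\begin{corollary}
\label{cor}
Under the assumptions of Theorem \ref{thm_F},
\begin{equation}
\label{time}
C^{-1}\Big(\frac st\Big)^{C}\leq\frac{s\psi_s(y)}{t\psi_t(y)}\leq C\Big(\frac st\Big)^{c},\qquad0<s\leq t,
\end{equation}
\begin{equation}
\label{loc}
e^{-t\Lambda}f(x)\approx\rho_t\big(x-\gamma_t(y)\big)\langle\psi_tf\rangle,\qquad0\leq f\in C_c\big(B(y,2t^{\frac1\alpha})\big).
\end{equation}
\end{corollary}

\begin{proof}
The function $J(t):=\int_0^t\psi_s(y)ds$ satisfies $J'/J\approx1/t$. Integrating this and using $J(t)\approx t\psi_t(y)$, we get \eqref{time}. The bound \eqref{loc} follows from the theorem and \eqref{flow}.
\end{proof}

\section{Heat kernel of $(-\Delta)^{\frac{\alpha}{2}}-b\cdot\nabla$ for $|b|\leq K|x|^{1-\alpha}$, $0<\alpha<2$}

\textbf{1.}~From now on $b$ is a Borel vector field with $b(0)=0$ such that, for some $K<\infty$,
\begin{equation}
\label{H1}
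\tag{$H_1$}
|b(x)|\leq K|x|^{1-\alpha},\qquad x\neq0.
\end{equation}
If $\alpha\leq1$, and only then, we also assume that for some $\theta\in]1-\alpha,1]$
\begin{equation}
\label{H2}
\tag{$H_2$}
|b(x)-b(x')|\leq K|x|^{1-\alpha-\theta}|x-x'|^\theta,\qquad0<|x-x'|\leq\frac{|x|}2.
\end{equation}
We refer to these assumptions as $(H)$. They imply \eqref{C} with $N=1$ and $5K$ in place of $K$. (For $\alpha<1$ use \eqref{H2} if $|x-x'|\leq|x|/2$, and \eqref{H1} otherwise.) For $\alpha<1$ we let $\gamma_t(y)$ be any solution of $\dot\gamma=-b(\gamma)$, $\gamma_0=y$. Comparing it with the zero solution, we have
\begin{equation}
\label{flow0}
\big||\gamma_t(y)|^\alpha-|y|^\alpha\big|\leq Ct.
\end{equation}

An \textit{approximation} of $b$ is a sequence of regular vector fields $b_n\to b$ a.e.\,that satisfy $(H)$ with constants independent of $n$. One example is $b_n=\omega_{1/(8n)}*\big((1-\chi_{1/n})b\big)$. Put $\Lambda_n:=A-b_n\cdot\nabla$.

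\begin{theorem}
\label{thm_constr}
Assume $(H)$. For every approximation of $b$ the limit
$$
e^{-t\Lambda}:=s\mbox{-}C_\infty\mbox{-}\lim_ne^{-t\Lambda_n}
$$
exists locally uniformly in $t\geq0$. It is a conservative Feller semigroup and does not depend on the approximation.
\end{theorem}

The fields $\kappa(|x|^2+n^{-1})^{-\frac\alpha2}x$ used in \cite{KS} form an approximation of \eqref{hardy}. So, in the range of parameters considered there, the two semigroups agree.

\medskip

\textbf{2.}~We turn to the heat kernel bounds. From here on, constants depend only on $d$, $\alpha$ and the constants in $(H)$, unless indicated otherwise.

\begin{theorem}
\label{thm_gen}
Assume $(H)$. Then $e^{-t\Lambda}$ is an integral operator for every $t>0$, and the following is true.

{\rm(\textit{i})} There are a function $H:]0,\infty[\to]0,\infty[$ and a constant $\sigma>0$ such that
$$
C^{-1}\Big(\frac rR\Big)^{\alpha-\sigma}\leq\frac{H(r)}{H(R)}\leq C\Big(\frac rR\Big)^{\sigma-d},\qquad0<r\leq R,
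$$
and, for all $t>0$, $x\in\R^d$ and a.e.\,$y$,
$$
e^{-t\Lambda}(x,y)\approx e^{-tA}\big(x,\gamma_t(y)\big)\frac{H\big(|y|\wedge t^{\frac1\alpha}\big)}{H\big(t^{\frac1\alpha}\big)}.
$$

{\rm(\textit{ii})} If $b(\lambda x)=\lambda^{1-\alpha}b(x)$ for all $\lambda>0$, then \eqref{ulb} holds with some $\beta\in]-d,\alpha[$.
\end{theorem}

To state the result for the Hardy-type drift, put
$$
\varkappa(\beta):=2^{\alpha-2}\beta\,\frac{\Gamma(\frac{d+\beta}2)\Gamma(\frac{\alpha-\beta}2)}{\Gamma(\frac{d+\beta+2-\alpha}2)\Gamma(\frac{2-\beta}2)},\qquad-d<\beta<\alpha.
$$
This function is continuous, and tends to $-\infty$ as $\beta\downarrow-d$ and to $+\infty$ as $\beta\uparrow\alpha$. So the equation $\varkappa(\beta)=\kappa$ has a solution for every real $\kappa$. For $d\geq3$, $\kappa>0$ it is the equation of \cite{KS}, written differently.

\begin{theorem}
\label{thm_hardy}
Let $d\geq1$, $0<\alpha<2$, $\kappa\in\R$ and $\varkappa(\beta)=\kappa$. If $b(x)=\kappa|x|^{-\alpha}x$, then \eqref{ulb} holds for all $t>0$, $x\in\R^d$ and a.e.\,$y$.

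More generally, if $b$ satisfies $(H)$ and equals $\kappa|x|^{-\alpha}x$ in $B(0,R_0)$, $0<R_0\leq\infty$, then \eqref{ulb} holds for $0<t<R_0^\alpha$, with $\gamma_t$ defined by $b$.
\end{theorem}

Since \eqref{ulb} determines $\beta$, the solution of $\varkappa(\beta)=\kappa$ is unique. For instance, $\beta=\frac2\pi\arctan\kappa$ if $d=\alpha=1$.

\begin{remark}
If $\alpha<1$ and $\kappa\neq0$, then $|\gamma_1(y)-y|\to\infty$ as $|y|\to\infty$. So the bounds in the form \eqref{old} are false in this range.
\end{remark}

\begin{remark}
Theorem \ref{thm_gen} fails if $\alpha\leq1$ and $\theta=1-\alpha$. Indeed, let $|e|=1$ and $b(x)=\chi_{1/4}(x-e)|x-e|^{-\alpha}(x-e)$. This field satisfies \eqref{H1}, and \eqref{H2} with $\theta=1-\alpha$. By Theorem \ref{thm_hardy}, applied with the origin moved to $e$, its heat kernel tends to zero as $y\to e$.
\end{remark}

\begin{remark}
If $\alpha>1$ and $\beta\leq\alpha-1-d$, then $\langle e^{-t\Lambda}(x,\cdot)|b|\rangle=\infty$ by \eqref{ulb}. This is consistent with \cite{KY}, where it is shown that the stochastic equation has no weak solution when the attraction is too strong. Theorem \ref{thm_constr} concerns the semigroup and does not assert that this equation is solvable.
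\end{remark}

\begin{remark}
For drifts that satisfy only \eqref{C} our result is the a priori Theorem \ref{thm_F}. In that generality we prove neither that the limit semigroup is unique, nor that it has a density.
\end{remark}

\section{Proof of Theorem \ref{thm_gen}: The weighted bounds}
\label{sect_gen}

Parts 1 and 2 of this section do not use Theorem \ref{thm_constr}. They will be needed in its proof.

\medskip

\textbf{1.}~Let $b$ be regular and satisfy $(H)$. The scaling $b\mapsto\lambda^{\alpha-1}b(\lambda\,\cdot)$ preserves $(H)$ and replaces $\psi_t(y)$ by $\psi_{\lambda^\alpha t}(\lambda y)$.

\begin{lemma}
\label{lem_far}
$\psi_t(y)\approx1$ for $0<t\leq|y|^\alpha$.
\end{lemma}

\begin{proof}
By scaling we may assume that $|y|=8$, and by \eqref{time} that $t\leq\delta$, where $\delta$ is a small constant. Let $\tilde b:=(1-\chi)b$, and mark by a tilde the objects associated with $\tilde b$. For $0\leq f\in C_c^\infty(B(y,t^{\frac1\alpha}))$ put $u(s):=e^{-s\Lambda}f$.

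By \eqref{loc}, $\|u(t)\|_\infty\approx t^{-\frac d\alpha}\langle\psi_tf\rangle$. If $\delta$ is small, \eqref{flow0} shows that $|\gamma_s|\geq4$ on the support of $f$ for $s\leq t$. Hence, by Theorem \ref{thm_F} and \eqref{time},
$$
u(s,x)\leq Cs\langle\psi_sf\rangle\leq Ct\langle\psi_tf\rangle\leq C\delta^{1+\frac d\alpha}\|u(t)\|_\infty,\qquad|x|\leq2,\quad s\leq t.
$$
The same holds for $\tilde u$. The difference $u-\tilde u$ solves $(\partial_s+\Lambda)(u-\tilde u)=0$ in $\{|x|>2\}$, and vanishes at $s=0$ and at infinity. By the maximum principle,
$$
\|u(t)-\tilde u(t)\|_\infty\leq\sup_{s\leq t,\,|x|\leq2}|u-\tilde u|\leq C\delta^{1+\frac d\alpha}\big(\|u(t)\|_\infty+\|\tilde u(t)\|_\infty\big).
$$
For small $\delta$ this gives $\|u(t)\|_\infty\approx\|\tilde u(t)\|_\infty$, i.e.\,$\langle\psi_tf\rangle\approx\langle\tilde\psi_tf\rangle$. Finally, $\tilde\psi_t\approx1$ by Lemma \ref{lem_sub}(\textit{ii}) in Appendix \ref{app_sub}.
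\end{proof}

Define
$$
Q(r,R):=\langle\rho_{r^\alpha}\psi_{R^\alpha}\rangle,\qquad0<r\leq R.
$$

\begin{proposition}
\label{prop_Q}
There is a constant $\sigma\in]0,1[$ such that
\begin{gather}
\psi_{R^\alpha}(y)\approx Q(|y|,R),\qquad0<|y|\leq R,\label{Q1}\\
Q(r_1,r_3)\approx Q(r_1,r_2)Q(r_2,r_3),\qquad r_1\leq r_2\leq r_3,\label{Q2}\\
C^{-1}(r/R)^{\alpha-\sigma}\leq Q(r,R)\leq C(r/R)^{\sigma-d}.\label{Q3}
\end{gather}
\end{proposition}

\begin{proof}
Let $s=r^\alpha\leq t=R^\alpha$ and $0\leq f\in C_c(B(0,2r))$. By \eqref{time}, the semigroup property, and \eqref{loc} with $y=0$,
$$
\langle\psi_tf\rangle\approx\langle\psi_{t+s}f\rangle=\langle\psi_te^{-s\Lambda}f\rangle\approx Q(r,R)\langle\psi_sf\rangle.
$$
Thus $\psi_t(y)\approx\psi_s(y)Q(r,R)$ for $|y|\leq r$. Taking $r=|y|$ and using Lemma \ref{lem_far}, we get \eqref{Q1}. Taking $|y|=r_1$, $r=r_2$, $R=r_3$, we then get \eqref{Q2}. The lower bound in \eqref{Q3} follows from \eqref{Q1}, Lemma \ref{lem_far} and the upper bound in \eqref{time} with $s=|y|^\alpha$.

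For the upper bound put $V(r):=\langle\mathbf 1_{B(0,r)}\psi_t\rangle$. By the definition of $Q$, we have $r^dQ(r,R)\geq cV(r)$, and $Q(r',R)\approx Q(r,R)$ for $\frac r2\leq r'\leq r$. So, by \eqref{Q1},
$$
V(r)-V(r/2)\approx r^dQ(r,R)\geq cV(r),\qquad r\leq R.
$$
It follows that $V(r/2)\leq(1-c)V(r)$, and hence $V(r)\leq C(r/R)^\sigma V(R)$. Since $Q(R,R)\approx1$, we have $V(R)\leq CR^d$. Therefore $Q(r,R)\leq Cr^{-d}V(r)\leq C(r/R)^{\sigma-d}$.
\end{proof}

In particular,
\begin{equation}
\label{dom}
\psi_t(y)\leq C\big(1\wedge t^{-\frac1\alpha}|y|\big)^{\sigma-d}.
\end{equation}

\medskip

\textbf{2.}~Now let $b$ satisfy $(H)$, and let $b_n$ be an approximation such that $e^{-t\Lambda_n}$ converges strongly in $C_\infty$ to some $P_t$. Denote by $\psi^n$, $\gamma^n$, $Q_n$ the objects associated with $b_n$. Fix $t$.

By \eqref{dom}, the functions $\psi^n_t$ have a common majorant in $L^1(\rho_1dx)$, so they form a relatively weakly compact set in this space. By \eqref{loc} and dominated convergence, $\langle\psi^n_tf\rangle\to\langle P_tf\rangle$ for $f\in C_c$. Hence $\psi^n_t$ converges weakly to a function $\psi_t$, and $Q_n(r,R)\to Q(r,R):=\langle\rho_{r^\alpha}\psi_{R^\alpha}\rangle$. Lemma \ref{lem_far}, Proposition \ref{prop_Q} and \eqref{dom} pass to the limit, for a.e.\,$y$.

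If $\alpha<1$, then $b_n\to b$ locally uniformly, by \eqref{C}. So every limit point of the curves $\gamma^n_\cdot(y)$ solves $\dot\gamma=-b(\gamma)$ and, by \eqref{flow}, is at time $t$ within distance $Ct^{\frac1\alpha}$ of $\gamma_t(y)$. Thus \eqref{loc} passes to the limit as well, for every $\alpha$. It shows that $P_t$ has a kernel $p_t$, and that
\begin{equation}
\label{lim}
p_t(x,y)\approx\rho_t\big(x-\gamma_t(y)\big)\psi_t(y)\quad\text{for all $x$ and a.e.\,$y$}.
\end{equation}

\medskip

\textbf{3.}~By Theorem \ref{thm_constr}, part 2 applies to $P_t=e^{-t\Lambda}$. Put $H(r):=Q(r,1)$ for $r\leq1$ and $H(r):=1/Q(1,r)$ for $r>1$. By \eqref{Q2}, $Q(r,R)\approx H(r)/H(R)$ for all $r\leq R$. Assertion (\textit{i}) now follows from \eqref{lim}, Lemma \ref{lem_far}, \eqref{Q1} and \eqref{Q3}.

Let $b$ be homogeneous. Then $\lambda^{\alpha-1}b_n(\lambda\,\cdot)$ is another approximation of $b$, so $Q(\lambda r,\lambda R)=Q(r,R)$ by Theorem \ref{thm_constr}. The function $\ell(s):=\log Q(e^{-s},1)$, $s\geq0$, is locally bounded, and by \eqref{Q2}
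$$
|\ell(s+s')-\ell(s)-\ell(s')|\leq C.
$$
Hence $\lim_k2^{-k}\ell(2^ks)$ exists, is additive, and differs from $\ell(s)$ by at most $C$. Being locally bounded, it equals $-\beta s$ for some $\beta$. Thus $Q(r,R)\approx(r/R)^\beta$, and $\sigma-d\leq\beta\leq\alpha-\sigma$ by \eqref{Q3}. This proves (\textit{ii}). \hfill\qed

\section{Proof of Theorem \ref{thm_hardy}: The explicit weight}

In this section constants may also depend on $\beta$. By Theorem \ref{thm_constr} we are free to choose the approximation. We choose one for which a solution of the adjoint equation is known exactly.

Let $\mathsf F:=\kappa\,{\rm p.v.}\,|x|^{\beta-\alpha}x$. This is an odd homogeneous distribution, and $A|x|^\beta+\dv\mathsf F=0$ on all of $\R^d$ (Appendix \ref{app_id}). Put
$$
h_\varepsilon:=\omega_\varepsilon*|\cdot|^\beta,\qquad\mathsf F_\varepsilon:=\omega_\varepsilon*\mathsf F,\qquad b^\varepsilon:=\mathsf F_\varepsilon/h_\varepsilon.
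$$
Then
\begin{equation}
\label{inv}
Ah_\varepsilon+\dv(b^\varepsilon h_\varepsilon)=0.
\end{equation}
Scaling to $\varepsilon=1$, we see that $h_\varepsilon\approx(\varepsilon+|x|)^\beta$ and, for all $k\geq0$,
$$
|\nabla^kh_\varepsilon|\leq C_k(\varepsilon+|x|)^{\beta-k},\qquad|\nabla^k\mathsf F_\varepsilon|\leq C_k(\varepsilon+|x|)^{\beta+1-\alpha-k}.
$$
Hence $|\nabla^kb^\varepsilon|\leq C_k(\varepsilon+|x|)^{1-\alpha-k}$. Also $b^\varepsilon(0)=0$, since $\mathsf F_\varepsilon$ is odd. So $b^{1/n}$ is an approximation of $\kappa|x|^{-\alpha}x$.

If $R_0=\infty$, we put $b_n:=b^{1/n}$. Otherwise we put $b_n:=\chi_{R_0/4}b^{1/n}+(1-\chi_{R_0/4})b_n'$, where $b_n'$ is the approximation of $b$ given before Theorem \ref{thm_constr}. In both cases $b_n$ is an approximation of $b$, and $b_n=b^\varepsilon$ in $B(0,R_0/4)$, where $\varepsilon=1/n$.

Let $\lambda\geq1$, $\varepsilon\leq R\leq R_0/(8\lambda)$ and $t=R^\alpha$. Put $\zeta:=\chi_{\lambda R}h_\varepsilon$.

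\begin{claim}
\label{claim_z}
$|A\zeta+\dv(b_n\zeta)|\leq C(\lambda R)^{\beta-\alpha}$ on $\R^d$.
\end{claim}

\begin{proof}
Since $b_n=b^\varepsilon$ on the support of $\zeta$, \eqref{inv} shows that the expression equals $-A\xi-\dv(b^\varepsilon\xi)$, where $\xi:=h_\varepsilon-\zeta$. The function $\xi$ vanishes in $B(0,\lambda R)$, and $|\nabla^k\xi(x)|\leq Cl^{\beta-k}$ for $k\leq2$, where $l:=\lambda R+|x|$. Hence $|\dv(b^\varepsilon\xi)|\leq Cl^{\beta-\alpha}$. Splitting the integral at $|h|=l/2$, we get
$$
|A\xi(x)|\leq Cl^{\beta-\alpha}+C\int_{|h|>l/2}|x+h|^\beta|h|^{-d-\alpha}dh\leq Cl^{\beta-\alpha},
$$
because $-d<\beta<\alpha$. Finally, $l^{\beta-\alpha}\leq(\lambda R)^{\beta-\alpha}$.
\end{proof}

Let $0\leq f\in C_c^\infty(B(0,R))$ and $u(s):=e^{-s\Lambda_n}f$. Then $\frac d{ds}\langle\zeta u\rangle=-\big\langle\big(A\zeta+\dv(b_n\zeta)\big)u\big\rangle$. By Claim \ref{claim_z} and the second assertion of Theorem \ref{thm_F},
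$$
\big|\langle\zeta u(t)\rangle-\langle h_\varepsilon f\rangle\big|\leq C(\lambda R)^{\beta-\alpha}\int_0^t\langle\psi^n_sf\rangle ds\leq C\lambda^{\beta-\alpha}R^\beta\langle\psi^n_tf\rangle.
$$
On the other hand, by \eqref{loc} and $-d<\beta<\alpha$,
$$
\langle\zeta u(t)\rangle\approx\langle\zeta\rho_t\rangle\langle\psi^n_tf\rangle\approx R^\beta\langle\psi^n_tf\rangle,
$$
with constants independent of $\lambda$. Fixing $\lambda$ large, we obtain $\langle h_\varepsilon f\rangle\approx R^\beta\langle\psi^n_tf\rangle$. In view of \eqref{Q1}, this means that
$$
Q_n(r,R)\approx R^{-\beta}(n^{-1}+r)^\beta,\qquad0<r\leq R.
$$
Letting $n\to\infty$, we get $Q(r,R)\approx(r/R)^\beta$ for $r\leq R\leq R_0/(8\lambda)$. By \eqref{Q2} and \eqref{Q3} this extends to $r\leq R<R_0$. Since $Q(r,R)\approx H(r)/H(R)$, Theorem \ref{thm_gen}(\textit{i}) gives \eqref{ulb}. \hfill\qed

\section{Proof of Theorem \ref{thm_constr}: Construction of the semigroup}

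We show that every approximation has a convergent subsequence, and that all the limits coincide.

\subsection{Compactness}
Let $b$ be regular and satisfy $(H)$. Put $\bar x_t:=\gamma_t^{-1}(x)$, and let $\pi_t^x$ be the probability measure $e^{-t\Lambda}(x,y)dy$. By \eqref{flow}, $\rho_t(x-\gamma_t(y))\approx\rho_t(\bar x_t-y)$. So Theorem \ref{thm_F} and \eqref{dom} give
\begin{equation}
\label{mom}
\int|y-\bar x_t|^{\frac\alpha2}\pi^x_t(dy)\leq Ct^{\frac12}.
\end{equation}
Denote by $[\,\cdot\,]_q$ the H\"older seminorm of order $q$.

\begin{lemma}
\label{lem_hold}
There is a constant $q\in]0,\frac\alpha2[$ such that $[e^{-t\Lambda}f]_q\leq C[f]_q$ for all $t>0$, $f\in C_c^\infty$.
\end{lemma}

\begin{proof}
Let $r=|x-x'|$. By \eqref{mom} and \eqref{flow},
\begin{equation}
\label{pair}
\iint|y-y'|^{\frac\alpha2}\pi^x_s(dy)\pi^{x'}_s(dy')\leq C_1r^{\frac\alpha2},\qquad s\leq r^\alpha.
\end{equation}
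Take $s=r^\alpha$. By Theorem \ref{thm_F}, $\pi^x_s=c\,\pi^{x'}_s+(1-c)\mu$, where $c\in]0,\frac12]$ is a constant and $\mu\leq2\pi^x_s$ is a probability measure. By \eqref{pair} and Jensen's inequality, for any bounded H\"older function $v$,
$$
|e^{-s\Lambda}v(x)-e^{-s\Lambda}v(x')|\leq(1-c)[v]_q\iint|y-y'|^q\mu(dy)\pi^{x'}_s(dy')\leq k[v]_qr^q,
$$
where $k:=(1-c)(2C_1)^{\frac{2q}\alpha}$. Fix $q$ so small that $k<1$.

The quantity $S:=\sup_{t\leq T}[e^{-t\Lambda}f]_q$ is finite, since $b$ is regular. Let $t\leq T$. If $r^\alpha\leq t$, we apply the last estimate to $v=e^{-(t-s)\Lambda}f$. If $r^\alpha>t$, we apply \eqref{pair} with $s=t$ directly. This gives $S\leq(kS)\vee(C[f]_q)$, whence $S\leq C[f]_q$.
\end{proof}

Let $f\in C_c^\infty$. By \eqref{mom}, \eqref{H1} and \eqref{flow0}, $\|e^{-t\Lambda}f-f\|_\infty\to0$ as $t\downarrow0$, and $e^{-t\Lambda}f(x)\to0$ as $|x|\to\infty$, locally uniformly in $t$. The rates depend on $b$ only through the constants in $(H)$. Together with Lemma \ref{lem_hold}, this allows us to use the Arzel\`a--Ascoli theorem. Thus, for any approximation, a subsequence of $e^{-t\Lambda_n}$ converges strongly in $C_\infty$, locally uniformly in $t$, to a Feller semigroup $P_t$. By \eqref{mom}, $P_t$ is conservative.

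\subsection{The process killed at the origin}
Fix such a limit $P_t$. It satisfies \eqref{lim} and \eqref{dom}. Let $X$ be the associated c\`adl\`ag strong Markov process. Put
$$
T_r:=\inf\{t\geq0:|X_t|\leq r\},\qquad T_0:=\lim_{r\downarrow0}T_r,
$$
and, for a bounded Borel function $F$,
$$
GF(x):=\E_x\int_0^{T_0}e^{-s}F(X_s)ds,\qquad g:=G1.
$$
Note that $0<g\leq1$ outside of the origin, and $GF(0)=0$.

Let $\phi\in C_c^\infty$ be constant near the origin. We pass to the limit in the identity $e^{-t\Lambda_n}\phi-\phi=-\int_0^te^{-s\Lambda_n}\Lambda_n\phi\,ds$. The functions $b_n\cdot\nabla\phi$ converge to $b\cdot\nabla\phi$ a.e.\,and boundedly, and are supported in a fixed compact subset of $\R^d\setminus\{0\}$. On this set, for fixed $s$ and $x$, the kernels $e^{-s\Lambda_n}(x,\cdot)$ are uniformly bounded by \eqref{dom} and converge weakly. Hence
$$
P_t\phi-\phi=-\int_0^tP_s\Lambda\phi\,ds,\qquad\text{where }\Lambda\phi:=A\phi-b\cdot\nabla\phi.
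$$
So $\phi(X_t)+\int_0^t\Lambda\phi(X_s)ds$ is a martingale, and for every stopping time $S$
\begin{equation}
\label{dyn}
\phi(x)=\E_x\big[e^{-S}\phi(X_S)\big]+\E_x\int_0^Se^{-s}(1+\Lambda)\phi(X_s)ds.
\end{equation}
This remains true if we add a constant to $\phi$.

\begin{claim}
\label{claim_G}
The operator $G$ depends only on $b$.
\end{claim}

\begin{proof}
Fix $r>0$. For any $\phi\in C_c^\infty$ the functions $\phi_k:=\phi+(\phi(0)-\phi)\chi_{1/k}$ are constant near the origin. Moreover, $\phi_k\to\phi$ uniformly, and $\Lambda\phi_k\to\Lambda\phi$ uniformly on $\{|x|\geq r/2\}$. Therefore $X$, stopped when $X_t$ or $X_{t-}$ leaves $\{|x|>r/2\}$, solves the stopped martingale problem for the drift $(1-\chi_{r/4})b$.

The martingale problem for this drift is well posed by Lemma \ref{lem_sub}(\textit{i}) and scaling. The well-posedness of a martingale problem implies that of the problem stopped on leaving any open set \cite[Ch.\,4, Theorem 6.1]{EK}. So the law of $X_{\cdot\wedge T_r}$ depends only on $b$. It remains to let $r\downarrow0$.
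\end{proof}

Let $f\in C_\infty$ and $u:=\int_0^\infty e^{-t}P_tf\,dt$. Apply the strong Markov property at $T_r$ and let $r\downarrow0$. Since $u$ is continuous, we obtain
\begin{equation}
\label{res}
u=Gf+u(0)(1-g).
\end{equation}
It remains to determine the number $u(0)$. For this we need two estimates.

\begin{claim}
\label{claim_sub}
$g(z)\leq C\big(P_tg(0)+t\big)$ for $|z|\leq2t^{\frac1\alpha}$.
\end{claim}

\begin{proof}
By the Markov property, $g(z)\leq t+P_tg(z)$. By \eqref{lim}, $P_tg(z)\leq CP_tg(0)$.
\end{proof}

\begin{claim}
\label{claim_sup}
Let $F$ be bounded and $v:=GF\geq0$. Let $0<\delta\leq\frac14$, $0<|x|\leq1$, $t=|x|^\alpha$. Then
$$
v(x)\geq c_\delta\int_{|z-x|>2\delta|x|}v(z)\rho_t(z)dz-Ct\|F^-\|_\infty.
$$
Moreover, $|x|^\alpha=o(g(x))$ as $x\to0$.
\end{claim}

\begin{proof}
Let $S$ be the exit time from $B(x,\delta|x|)$, and $\vartheta:=\E_x\int_0^Se^{-s}ds$. Applying \eqref{dyn} to $\phi=\chi_{\delta|x|/2}(\cdot-x)$, we get $1\leq C_\delta t^{-1}\vartheta$. Next, let $\phi\geq0$ be supported in the set $\{z\neq0:|z-x|>2\delta|x|\}$. Then \eqref{dyn} gives
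$$
\E_x\big[e^{-S}\phi(X_S)\big]=\E_x\int_0^Se^{-s}\int\phi(z)\nu(z-X_s)dz\,ds\geq c\,\vartheta t^{-1}\langle\phi\rho_t\rangle.
$$
This inequality between measures extends to all Borel functions $\phi\geq0$ that vanish outside of this set. Taking its indicator, we get $\vartheta\leq Ct$. The first assertion now follows from
$$
v(x)=\E_x\int_0^Se^{-s}F(X_s)ds+\E_x\big[e^{-S}v(X_S)\big].
$$

Taking $F=1$, $\delta=\frac14$, we obtain
$$
g(x)\geq c|x|^\alpha\int_{|z|>2|x|}g(z)|z|^{-d-\alpha}dz,\qquad0<|x|\leq1.
$$
Hence $g(x)\geq c'|x|^\alpha$ for some $c'>0$. Inserting this into the integral, we see that $g(x)/|x|^\alpha\to\infty$.
\end{proof}

\subsection{Uniqueness of the limit}

\begin{proposition}
\label{prop_u0}
$u(0)=\lim_{x\to0}Gf(x)/g(x)$.
\end{proposition}

\begin{proof}
Let $\|f\|_\infty\leq1$ and $U:=u-u(0)$. By \eqref{res}, $U=G(f-u(0))$, so $|U|\leq2g$. We have to show that $U/g\to0$. Since $f$ can be replaced by $-f$, it suffices to show that
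$$
a:=\limsup_{x\to0}U(x)/g(x)\leq0.
$$
Suppose that $a>0$, and let $0<\eta<1$. Choose $r_0$ such that $U\leq(a+\eta)g$ in $B(0,r_0)$, and put
$$
v:=(a+\eta)g-U+\zeta,\qquad\zeta:=2(1-\chi_{r_0/2}).
$$
Then $v\geq0$ on $\R^d$, $v\leq5g$ in $B(0,r_0/2)$, and $\liminf_{x\to0}v/g=\eta$. By \eqref{dyn} with $S=T_r$, $r\downarrow0$, we have $\zeta=G(1+\Lambda)\zeta$. So $v=GF$ with a bounded $F$, which depends on $\eta$.

Let $0<|x|<1\wedge\frac{r_0}4$, $t=|x|^\alpha$ and $J:=P_tg(0)+t$. Since $P_tu-u=\int_0^tP_s(u-f)ds$, we have $|P_tU(0)|\leq2t$. Therefore
\begin{equation}
\label{u1}
P_tv(0)\geq aP_tg(0)-2t\geq aJ-4t.
\end{equation}

We now bound $P_tv(0)$ from above. By \eqref{lim}, \eqref{flow0} and \eqref{dom},
$$
p_t(0,z)\leq C\rho_t(z)\big(1\wedge|z|/|x|\big)^{\sigma-d}.
$$
Let $\Omega:=B(0,\delta|x|)\cup B(x,2\delta|x|)$, where $\delta\leq\frac14$. Then $P_t\mathbf 1_\Omega(0)\leq C\delta^\sigma$, and $v\leq5g\leq CJ$ on $\Omega$ by Claim \ref{claim_sub}. Outside of $\Omega$ we have $p_t(0,z)\leq C_\delta\rho_t(z)$. Hence, by Claim \ref{claim_sup},
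\begin{equation}
\label{u2}
P_tv(0)\leq C\delta^\sigma J+C_\delta\langle\mathbf 1_{\Omega^c}v\rho_t\rangle\leq C\delta^\sigma J+C'_\delta\big(v(x)+Ct\|F^-\|_\infty\big).
\end{equation}
Fix $\delta$ so that $C\delta^\sigma\leq a/2$; this choice does not depend on $\eta$. Combining \eqref{u1}, \eqref{u2} and Claim \ref{claim_sub}, we obtain
$$
g(x)\leq CJ\leq C_*v(x)+C_\eta|x|^\alpha,
$$
where $C_*$ does not depend on $\eta$. Divide by $g(x)$, use $|x|^\alpha=o(g(x))$, and take $\liminf_{x\to0}$. The result is $1\leq C_*\eta$, which is false for small $\eta$.
\end{proof}

By \eqref{res}, Claim \ref{claim_G} and Proposition \ref{prop_u0}, the resolvent $\int_0^\infty e^{-t}P_tdt$ depends only on $b$. Hence so does $P_t$. Thus all limit points of all approximations coincide, and Theorem \ref{thm_constr} follows. \hfill\qed

\appendix

\section{Subcritical drifts}
\label{app_sub}

\begin{lemma}
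\label{lem_sub}
Let $b$ satisfy $(H)$, and put $\tilde b:=(1-\chi)b$, $\tilde\Lambda:=A-\tilde b\cdot\nabla$.

{\rm(\textit{i})} The martingale problem for $(-\tilde\Lambda,C_c^\infty)$ is well posed.

{\rm(\textit{ii})} If $b$ is regular, then $\tilde\psi_t\approx1$ for $t\leq t_0$, where $t_0>0$ is a constant.
\end{lemma}

\begin{proof}
Let $\alpha>1$. Then $|\tilde b|\leq K$, and (\textit{i}) is a special case of the well-posedness for Kato class drifts in all dimensions $d\geq1$ \cite{CW}. For (\textit{ii}), integrate in $x$ the Duhamel formula
$$
e^{-t\tilde\Lambda}f-e^{-tA}f=\int_0^te^{-s\tilde\Lambda}\big(\tilde b\cdot\nabla e^{-(t-s)A}f\big)ds
$$
and use $\|\nabla e^{-sA}f\|_1\leq Cs^{-\frac1\alpha}\|f\|_1$. This gives $\|\tilde\psi_t-1\|_\infty\leq Ct^{1-\frac1\alpha}\sup_{s\leq t}\|\tilde\psi_s\|_\infty$. The supremum is finite, so (\textit{ii}) follows.

Let $\alpha\leq1$. Then $\tilde b(0)=0$ and $|\tilde b(x)-\tilde b(x')|\leq C(|x-x'|^\theta\vee|x-x'|)$, with $\theta>1-\alpha$. For such drifts the stochastic equation has a unique weak solution (\cite[Theorem 1.1]{CZZ}, see also \cite{MZ}), which is equivalent to (\textit{i}) by \cite{Ku}. By \cite[Theorem 1.1]{MZ} and the remarks following it,
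$$
e^{-t\tilde\Lambda}(x,y)\approx\rho_t\big(\Theta_t(x)-y\big),\qquad t\leq1,
$$
where $\Theta_t$ is the forward flow of $\tilde b$. The right-hand side is comparable to $\rho_t(x-\tilde\gamma_t(y))$: by \eqref{flow} if $\alpha<1$, and because $\tilde b$ is bounded if $\alpha=1$. Integration in $x$ gives (\textit{ii}).
\end{proof}

If $\alpha\leq1$ and $\theta=1$, as for the drift \eqref{hardy}, then $\tilde b$ is Lipschitz and the results of \cite{CZZ,MZ} are not needed: weak uniqueness is classical, and (\textit{ii}) follows from Liouville's formula.

\section{The equation $\Lambda^*|x|^\beta=0$ across the origin}
\label{app_id}

We show that, for $-d<\beta<\alpha$ and $\phi\in C_c^\infty(\R^d)$,
\begin{equation}
\label{id}
\langle|x|^\beta A\phi\rangle=\frac{\varkappa(\beta)}2\int|x|^{\beta-\alpha}x\cdot\big(\nabla\phi(x)-\nabla\phi(-x)\big)dx.
\end{equation}
This is the identity $A|x|^\beta+\dv\big(\varkappa(\beta)\,{\rm p.v.}\,|x|^{\beta-\alpha}x\big)=0$.

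If $\alpha-d<\beta<\alpha$, the formula for the Fourier transform of $|x|^\beta$ (see \cite[Ch.\,I]{L}) gives
$$
A|x|^\beta=2^\alpha\frac{\Gamma(\frac{d+\beta}2)\Gamma(\frac{\alpha-\beta}2)}{\Gamma(\frac{d+\beta-\alpha}2)\Gamma(-\frac\beta2)}|x|^{\beta-\alpha}=-\varkappa(\beta)(d+\beta-\alpha)|x|^{\beta-\alpha}
$$
in the sense of distributions. Since $\dv(|x|^{\beta-\alpha}x)=(d+\beta-\alpha)|x|^{\beta-\alpha}$, \eqref{id} holds for these $\beta$. Both sides of \eqref{id} are holomorphic in the strip $-d<{\rm Re\,}\beta<\alpha$. Indeed, $|A\phi(x)|\leq C(1+|x|)^{-d-\alpha}$, and the integrand on the right has compact support and is $O(|x|^{{\rm Re\,}\beta+2-\alpha})$. So \eqref{id} holds in the whole strip.

\end{document}
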